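\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}

\title{Reconstruction of shredded random matrices\\ with missing rows and columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random binary $n\times n$ matrix of density $p\le\frac12$ is shredded into unlabelled rows and columns, of which only $a$ rows and $b$ columns are kept. Balister, Kronenberg, Scott and Tamitegama found the sharp threshold for reconstruction when $a=b=n$, and asked what happens when some data are missing. We find the sharp threshold for all $a$, $b$ and $p$. It is governed by three local obstructions and one entropy condition. When all rows are kept, we determine the probability of reconstruction up to $o(1)$ for every $b$ and~$p$. We also find the threshold for placing almost all of the given rows and columns.
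\end{abstract}

\section{Introduction}

Suppose that we are handed some of the rows and some of the columns of a binary $n\times n$ matrix $M$, with no record of where they came from. Can we put them back? We consider this question when the entries of $M$ are independent, each being $1$ with probability $p=p(n)\in(0,\frac12]$. We write $q=1-p$, and use \defn{w.h.p.}\ for ``with probability tending to~$1$''.

Atamanchuk, Devroye and Vicenzo~\cite{ADV} posed the problem with all rows and columns available, and solved it for $p\ge(2+\eps)\frac1n\log n$. The sharp threshold is due to Balister, Kronenberg, Scott and Tamitegama~\cite{BKST}: if $p=\frac1{2n}(\log n+\log\log n+c)$, then the probability that $M$ is determined tends to $(1+\mu)e^{-\mu}$, where $\mu=e^{-c}/2$. They asked when $M$ can be reconstructed from all of its rows and a given proportion of its columns, and when almost all of $M$ can be reconstructed if both rows and columns are missing. Here we answer both questions, and extend their theorem to any number of missing rows and columns.

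Let $A,B\subseteq[n]$ be uniformly random sets of sizes $a$ and $b$, independent of each other and of~$M$. We are given the multiset of rows indexed by $A$ and the multiset of columns indexed by $B$, but not $A$ or~$B$. By symmetry we take $a\ge b\ge1$, and to exclude degenerate cases we always assume that
\begin{equation}\label{eq:standing}
 a\to\infty\qquad\text{and}\qquad anp\to\infty.
\end{equation}
A \defn{placement} puts the given rows in distinct positions and the given columns in distinct positions so that they agree wherever they cross. Filling the other cells with $0$s gives its \defn{assembly}. The assembly of the true placement is the \defn{visible matrix}~$V$, and we call $X=M[A,B]$ the \defn{overlap}. We say that $V$ is \defn{reconstructible} if every other assembly has more $1$s than~$V$.

If $a=n$ then $V=M$ and all assemblies have equally many $1$s, so this says exactly that $M$ is determined by the data, as in~\cite{BKST}. In general, choosing the fewest $1$s is the maximum likelihood rule (Lemma~\ref{lem:likelihood}), and it would be too much to ask that $V$ be the only assembly. For instance, if $a=b\sim n^{1/4}$ and $bp=\frac12\log n$, then w.h.p.\ there is a placement in which all crossing entries are $0$, and yet our results show that w.h.p.\ $V$ is reconstructible.

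There are three \defn{local obstructions} to reconstructibility:
\begin{itemize}
\item a \defn{row obstruction}, two rows of $V$ that agree on $B$ but are not equal;
\item a \defn{column obstruction}, two columns of $V$ that agree on $A$ but are not equal;
\item two \defn{isolated $1$s}, each being the only $1$ in its row and column of $X$.
\end{itemize}
There is also a global one. For a binary array $Y$, let $P(Y)$ be its probability under independent Bernoulli$(p)$ entries, and call $\ell(Y)=-\log P(Y)$ its \defn{information}. There are
\[
 N=(n)_a(n)_b
\]
ways to assign positions, where $(n)_k=n(n-1)\dotsb(n-k+1)$, and the overlap must carry enough information to single out one of them. We show that nothing else matters.

\begin{theorem}\label{thm:main}
Let $\omega=\omega(n)\to\infty$. With high probability the following hold.
\begin{itemize}
\item[(a)] If there is no local obstruction and $\ell(X)\ge\log N+\omega$, then $V$ is reconstructible.
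\item[(b)] If there is a local obstruction or $\ell(X)\le\log N-\omega$, then $V$ is not reconstructible.
\item[(c)] Provided that $\log a/\sqrt{\log n}\to\infty$, the matrix $V$ is reconstructible if and only if there is no local obstruction.
\end{itemize}
\end{theorem}

To turn this into a threshold, let $h=-p\log p-q\log q$ and $\varsigma=\sqrt{abpq}\,\log(q/p)$, so that $\ell(X)$ has mean $abh$ and standard deviation~$\varsigma$. Define
\begin{gather*}
 \phi(m)=\sum_{k=0}^m\binom mk p^kq^{m-k}\min\{1,np^kq^{m-k}\},\qquad
 \Gamma=\frac{abh-\log N}{1+\varsigma},\\
 \Xi=a(1-q^{n-b})\phi(b)+b(1-q^{n-a})\phi(a)+abp\,q^{a+b}.
\end{gather*}

\begin{corollary}\label{cor:threshold}
The following hold for all $a$, $b$ and $p$ satisfying \eqref{eq:standing}.
\begin{itemize}
\item[(a)] If $\Xi\to0$ and $\Gamma\to\infty$, then w.h.p.\ $V$ is reconstructible.
\item[(b)] If $\Xi\to\infty$ or $\Gamma\to-\infty$, then w.h.p.\ $V$ is not reconstructible.
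\item[(c)] If $\Xi\to0$, $\varsigma\to\infty$ and $\Gamma\to c$, then the probability that $V$ is reconstructible tends to the probability that a standard normal variable is at most~$c$.
\end{itemize}
\end{corollary}

For example, when $p=\frac12$ and $a=b$, reconstruction succeeds w.h.p.\ for $b\ge2\log_2n+1$ and fails w.h.p.\ for $b\le2\log_2n-1$. When no row is missing, one formula covers the whole range.

\begin{theorem}\label{thm:rows}
Suppose that $n^2p\to\infty$ and $1\le b\le n$, and set
\[
 \kappa=1-q^{n-b},\quad z=nq^b,\quad \mu=nbp\,q^{n+b},\quad
 \tau=\tfrac12\kappa n^2\big((p^2+q^2)^b-q^{2b}\big).
\]
The probability that $M$ is determined by all of its rows and $b$ of its columns is
\[
 (1+\mu)e^{-\mu}\,\big(e^{-\kappa z}+\kappa ze^{-z}\big)\,e^{-\tau}+o(1).
\]
\end{theorem}

Taking $b=n$ gives $\kappa=\tau=0$ and recovers the main theorem of~\cite{BKST}. (When $n^2p=O(1)$, w.h.p.\ every $1$ is isolated and the problem is trivial.) We note three further cases.
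\begin{itemize}
\item That theorem remains true if $o(\sqrt{n/\log n})$ columns are lost, and this is best possible: losing $\alpha\sqrt{n/\log n}$ columns multiplies the limit above by $\exp(-\alpha e^{-c/2}/2)$.
\item If $b\sim\alpha n$ with $0<\alpha<1$ and $bp=\log n+c$, the probability tends to $(1+e^{-c})e^{-e^{-c}}$.
\item If $p=\frac12$, the probability is $\exp(-n^2/2^{b+1})+o(1)$.
\end{itemize}

Our last result concerns approximate reconstruction. A \defn{line} is a row or a column, and a \defn{rule} is any method of assigning positions to the given lines, which are presented in random order.

\begin{theorem}\label{thm:almost}
Fix $\eps>0$.
\begin{itemize}
\item[(a)] If $bp\to\infty$ and $abh\ge(1+\eps)(a+b)\log n$, then w.h.p.\ every placement whose assembly has the fewest $1$s misplaces only $o(a)$ rows and $o(b)$ columns.
\item[(b)] If $bp=O(1)$ or $abh\le(1-\eps)(a+b)\log n$, then there is $\delta>0$ such that any rule w.h.p.\ misplaces at least $\delta a$ lines.
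\end{itemize}
\end{theorem}

In particular, if $o(n)$ lines are missing, then the condition for placing almost all of the others is $np\to\infty$.

As in~\cite{BKST}, we first place almost all lines and then deal with the rest. The first phase of~\cite{BKST} compares iterated degree statistics computed from the rows with those computed from the columns, and these need not agree once lines are missing. We instead take a union bound over placements. Each placement forces $M$ to be constant along certain paths and cycles of cells, and we weight the cells so that short cycles, which impose fewer constraints, are paid for by being fewer in number. This shows that a competitor to the true placement moves either very few lines or nearly all of them. The entropy condition rules out the second possibility. In the second phase we show that moving very few lines can change the assembly only if there is a local obstruction.

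\subsection{Discussion and related results}

\textbf{Graph alignment.}
The given rows and the given columns form two bipartite graphs with a hidden common induced subgraph, so our problem is a relative of graph alignment. For correlated random graphs on a common vertex set, exact recovery thresholds were found by Cullina and Kiyavash~\cite{CK} and by Wu, Xu and Yu~\cite{WXY}. Huang, Song and Yang~\cite{HSY} allowed the graphs to be correlated only on hidden subsets, and found the thresholds up to constant factors. The decomposition into independent cycles and paths used in Lemma~\ref{lem:tilt} comes from this line of work.

\textbf{Induced subgraphs.}
Shiu, Cheng and Wang~\cite{SCW} study the problem of locating a random $m$-vertex induced subgraph of $G(n,p)$, and obtain an entropy condition comparing $mh/2$ with $\log n$. In their model one graph lies inside the other, whereas in ours neither need do so. The largest common induced subgraph of two independent dense random graphs was determined by Chatterjee and Diaconis~\cite{CD} and by Surya, Warnke and Zhu~\cite{SWZ}.

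\textbf{Database matching.}
Bakirtas and Erkip~\cite{BE} match the rows of two copies of a random table after columns of one copy have been deleted or repeated. There the number of rows is exponential in the number of columns, and the surviving columns stay in order.

\subsection{Organisation}

Section~\ref{sec:prelim} collects our tools and finds the threshold for the local obstructions. Section~\ref{sec:most} places almost all lines and proves Theorem~\ref{thm:almost}. Section~\ref{sec:all} completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:threshold}, and Section~\ref{sec:rows} derives Theorem~\ref{thm:rows}.

\section{Preliminaries}\label{sec:prelim}

We take $n$ to be large, and freely pass to subsequences along which a given quantity converges in $[-\infty,\infty]$. Throughout, we write
\begin{gather*}
 L=\log n,\qquad \lambda=\log(1/p),\qquad \beta=\log(q/p),\qquad d=bp,\\
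 u=bh-L,\qquad v=ah-L,\qquad g=abh-(a+b)L=au-bL.
\end{gather*}
Note that $0\le\beta\le\lambda$, $p\lambda\le h\le2p\lambda$ and $q\ge e^{-2p}$, and that $(a+b)(L-1)\le\log N\le(a+b)L$. If $Y$ has $m$ entries, of which $\|Y\|$ are $1$s, then
\begin{equation}\label{eq:ell}
 \ell(Y)=m\log(1/q)+\beta\|Y\|=mh+\beta(\|Y\|-mp).
\end{equation}

We need two standard results, the first from \cite[Theorem~2.1]{JLR} and the second from \cite[Theorem~1.23]{Bol}.

\begin{lemma}\label{lem:chernoff}
If $Z$ is binomial with mean $m$ and $\zeta>0$, then
\[
 \bP(|Z-m|\ge\zeta)\le2e^{-\zeta^2/(2m+\zeta)}\qquad\text{and}\qquad\bP(Z\ge\zeta)\le(em/\zeta)^\zeta.
\]
\end{lemma}

\begin{lemma}\label{lem:poisson}
Let $Y_n,Z_n$ be non-negative integer random variables. If $\bE[(Y_n)_r(Z_n)_k]\to m_1^rm_2^k$ for all $r,k\ge0$, then $(Y_n,Z_n)$ converges in distribution to a pair of independent Poisson variables with means $m_1,m_2$.
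\end{lemma}

Except when discussing rules, we may regard $A$ and $B$ as fixed and label each given line by its true index. A placement is then a pair of injections $\pi\colon A\to[n]$ and $\sigma\colon B\to[n]$ such that
\begin{equation}\label{eq:place}
 M_{\pi(i),j}=M_{i,\sigma(j)}\qquad\text{for all }(i,j)\in A\times B.
\end{equation}
We denote this common value by $X'_{ij}$, and call $X'$ the overlap of the placement. We write $S\subseteq A$ and $T\subseteq B$ for the sets of lines moved by $\pi$ and $\sigma$, with sizes $s$ and~$t$. By~\eqref{eq:place}, rows $i$ and $\pi(i)$ agree on $B\setminus T$, and columns $j$ and $\sigma(j)$ agree on $A\setminus S$. In particular, $X'$ and $X$ agree outside $S\times T$.

The assembly has $\|V\|+\|X\|-\|X'\|$ ones. Call a placement a \defn{rival} if $\ell(X')\ge\ell(X)$. By~\eqref{eq:ell}, if every rival has assembly $V$, then $V$ is reconstructible.

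\begin{lemma}\label{lem:likelihood}
Given the data, the probability that a placement is the true one is proportional to $e^{\ell(X')}$. If a list of at most $k$ placements is chosen as a function of the data, then the probability that it contains the true placement and that $\ell(X)\le\zeta$ is at most $ke^\zeta/N$.
\end{lemma}
\begin{proof}
The data consist of an $a\times n$ matrix $R$ and an $n\times b$ matrix~$C$. The joint probability of $R$, $C$ and a specified true placement with overlap $X'$ is $N^{-1}P(R)P(C)/P(X')$. This gives the first claim. The second follows on summing over the list and then over $R$ and~$C$.
\end{proof}

\begin{lemma}\label{lem:det}
If there is a local obstruction, then $V$ is not reconstructible. If there is no row or column obstruction, then every placement with $X'=X$ has assembly~$V$.
\end{lemma}
\begin{proof}
Exchanging the two lines of a row or column obstruction gives another assembly with $\|V\|$ ones. If $(i,j)$ and $(i',j')$ are isolated $1$s, then the transpositions $\pi=(i\,i')$ and $\sigma=(j\,j')$ satisfy~\eqref{eq:place}, and their assembly has $\|V\|$ ones, including one at $(i',j)$.

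If $X'=X$, then rows $i$ and $\pi(i)$ of $V$ agree on $B$ for each $i\in A$, so in the absence of a row obstruction they are equal. The same goes for columns. The assembly therefore agrees with $V$ on the lines $\pi(A)$ and $\sigma(B)$ and is zero elsewhere. As it has $\|V\|$ ones, it equals~$V$.
\end{proof}

\begin{lemma}\label{lem:Xi}
If $\Xi\to0$ then w.h.p.\ there is no local obstruction. If $\Xi\to\infty$ then w.h.p.\ there is one.
\end{lemma}
\begin{proof}
Let $\kappa=1-q^{n-b}$. A row obstruction requires a row in $A$ that has a $1$ outside $B$ and agrees on $B$ with another row. This has probability at most $a\kappa\phi(b)$, and columns are similar. The number $Y$ of isolated $1$s has mean $abp\,q^{a+b-2}$. This proves the first claim.

For the second, we may assume that one term of $\Xi$ tends to infinity. If it is the last, then $p\to0$, since that term is at most $a^2pe^{-ap}\le1/p$. As $\bE[(Y)_2]\le q^{-2}(\bE Y)^2$, Chebyshev's inequality gives $Y\ge2$ w.h.p.

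Suppose that $a\kappa\phi(b)\to\infty$; the remaining case is symmetric. Choose $A_1\subseteq A$ of size $\lceil a/2\rceil$ and reveal all the other rows, of which there are at least $n/3$. Let $\cX$ be the set of their restrictions to $B$, and let $Q=\sum_{\bx\in\cX}P(\bx)$. We have $\bP(\bx\notin\cX)\le e^{-nP(\bx)/3}$, so $\bE Q\ge\phi(b)/4$. The events $\bx\in\cX$ are pairwise negatively correlated, so
\[
 \Var Q\le\sum_{\bx}P(\bx)^2e^{-nP(\bx)/3}\,\bP(\bx\in\cX)\le\frac3n\,\bE Q.
\]
Since $n\phi(b)\to\infty$, w.h.p.\ $Q\ge\phi(b)/8$. The part of a row outside $B$ differs from any prescribed vector with probability at least~$\kappa$. Thus each row of $A_1$ independently forms a row obstruction with a revealed row with probability at least $\kappa Q$, and w.h.p.\ one of them does.
\end{proof}

By this lemma we may concentrate on the case $\Xi=O(1)$, which restricts the parameters as follows.

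\begin{lemma}\label{lem:param}
Suppose that $\Xi=O(1)$.
\begin{itemize}
\item[(i)] If $np\ge3L$, then $a\phi(b)$, $b\phi(a)$ and $aq^b$ are all $O(1)$. If $np<3L$, then $d\ge0.45L$, and so $b\ge0.15n$. In both cases $d\ge0.45\log a$.
\item[(ii)] We have $u/(1+\beta\sqrt d)\to\infty$.
\item[(iii)] If $g\le au/2$, then $bh\le3L$, $d\le5L$ and $\log a=O(\sqrt L)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $np\ge3L$ and $m\in\{a,b\}$. If $m\le n/2$ then $1-q^{n-m}\to1$, while if $m>n/2$ then $n\phi(m)\le n^2(1-2pq)^m\le n^2e^{-npq}\le1$. Hence $a\phi(b)$ and $b\phi(a)$ are bounded. As $\phi(b)\ge q^b\min\{1,nq^b\}$, so is $aq^b$, and therefore $d\ge\frac12\log a-O(1)$.

Now let $np<3L$, and suppose that $d<0.45L$. Then $\phi(b)\ge q^b\sim e^{-d}$. If $b\le0.95n$, it follows that $\Xi=\Omega(a\min\{1,np\}e^{-d})$. This tends to infinity by~\eqref{eq:standing} when $d\le1$, and also when $d>1$, since then $np>1$ and $a>1/p>n/(3L)$. If $b>0.95n$, then $(a+b)p<0.95L$ and $\Xi=\Omega(n^2pe^{-(a+b)p})$. This is $\Omega(n^2p)$ when $np\le1$ and $\Omega(n^{0.05})$ otherwise. Each case contradicts $\Xi=O(1)$.

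(ii) Let $Z$ be the information of a row of~$X$. Then $Z-L\to\infty$ in probability. For $np\ge3L$ this is because $\bE\min\{1,e^{L-Z}\}=\phi(b)\to0$, and for $np<3L$ it is because w.h.p.\ $Z\ge\lambda d/2=\Omega(L^2)$. As $d\to\infty$, equation~\eqref{eq:ell} and the central limit theorem show that, for each fixed $k$, the event $Z-L\le u-k\beta\sqrt d$ has probability bounded away from zero. Hence $u-k\beta\sqrt d\to\infty$ for every~$k$.

(iii) Here $au\le2bL$, so $u\le2L$ and $a\le bL$. Thus $d\lambda\le bh\le3L$, and $d\le5L$. Since $b=d/p\ge1/p$, we have $\lambda\le\log a=O(d)$, whence $\lambda^2=O(L)$. Finally, $\log a\le\log L+\log d+\lambda$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Suppose that $d\ge0.45\log a$. For every $\eps>0$ there is $\delta>0$ such that w.h.p.\ $\|M[U,W]\|\le\eps d(|U|+|W|)$ for all $U\subseteq A$ and $W\subseteq B$ with $|W|\le\delta b$.
\end{lemma}
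\begin{proof}
Let $k=|U|+|W|$. The mean of $\|M[U,W]\|$ is at most $\delta dk$, so by Lemma~\ref{lem:chernoff} the inequality fails with probability at most $(e\delta/\eps)^{\eps dk}\le a^{-2k}$ for small~$\delta$. The sum over all non-empty choices is at most $(1+a^{-2})^{a+b}-1=o(1)$.
\end{proof}

\section{Placing almost all rows and columns}\label{sec:most}

Fix injections $\pi\colon A\to[n]$ and $\sigma\colon B\to[n]$. Let $U\subseteq A$ and $W\subseteq B$ be the sets of points lying on cycles of $\pi$ and of $\sigma$, where fixed points count as cycles. Put $x_i=1-1/k$ if $i$ lies on a cycle of $\pi$ of length $k$, and $x_i=1$ if $i\in A\setminus U$. Define $y_j$ from $\sigma$ in the same way. Finally, put $w_{ij}=1-1/\operatorname{lcm}(k,k')$ if $i$ and $j$ lie on cycles of lengths $k$ and $k'$, and $w_{ij}=1$ for all other $(i,j)\in A\times B$. Thus $w_{ij}\ge\max\{x_i,y_j\}$.

\begin{lemma}\label{lem:tilt}
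For every $\zeta$, the probability that $(\pi,\sigma)$ is a rival and $\sum_{i,j}w_{ij}\ell(X_{ij})\ge\zeta$ is at most $e^{-\zeta}$.
\end{lemma}
\begin{proof}
For each $(i,j)\in A\times B$, draw an arc with label $(i,j)$ and weight $w_{ij}$ from the cell $(\pi(i),j)$ to the cell $(i,\sigma(j))$. All in-degrees and out-degrees are at most one, so the components are paths and cycles. The arc after $(i,j)$, if there is one, is $(\pi^{-1}(i),\sigma(j))$. Hence the arc $(i,j)$ lies on a cycle exactly when $(i,j)\in U\times W$, and the length of this cycle is the least common multiple above. It follows that a component with $k$ cells has total weight $k-1$.

The pair $(\pi,\sigma)$ is a placement exactly when $M$ is constant on every component. Distinct components are independent, so
\[
 \bE\Big[\mathbf 1_{\{\text{placement}\}}\exp\sum_{i,j}w_{ij}\ell(X'_{ij})\Big]
 =\prod_{\text{components}}\big(p^kp^{-(k-1)}+q^kq^{-(k-1)}\big)=1.
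\]
Now $1-w_{ij}$ is supported on $U\times W$ and is invariant there under $(i,j)\mapsto(\pi(i),j)$. Therefore $\sum(1-w_{ij})\ell(X'_{ij})=\sum(1-w_{ij})\ell(X_{ij})$, and so a rival satisfies $\sum w_{ij}\ell(X'_{ij})\ge\sum w_{ij}\ell(X_{ij})$. Markov's inequality completes the proof.
\end{proof}

We shall use this under the assumptions
\begin{equation}\label{eq:H}
 d\to\infty,\qquad u/(1+\beta\sqrt d)\to\infty,\qquad g\ge-o(au).
\end{equation}
The last of these gives $au\ge(1-o(1))bL$, and hence
\begin{equation}\label{eq:ah}
 ah=\tfrac ab(L+u)\ge(2-o(1))L.
\end{equation}

\begin{lemma}\label{lem:dichotomy}
Assume \eqref{eq:H}. Then w.h.p.\ every rival satisfies one of the following, with error terms that do not depend on the rival.
\begin{itemize}
\item[(i)] $s=o(a)$ and $th=o(u)$; in particular $t=o(b)$.
\item[(ii)] $t=(1-o(1))b$, $g=o(au)$ and $|W\cap T|\log(n/b)=o(au)$.
\end{itemize}
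\end{lemma}
\begin{proof}
Let $k=\sum_ix_i$, which is $a$ minus the number of cycles of~$\pi$. If we mark one point on each cycle, then $\pi$ is determined by the marked set and its values at the $k$ unmarked points. So at most $2^an^k$ injections have a given value of~$k$. Similarly, at most $2^bn^{b-|W|}b^{k^\circ}$ injections $\sigma$ have given $W$ and given $k^\circ=\sum_{j\in W}y_j$. Thus, setting
\[
 c(\pi,\sigma)=L\sum_ix_i+L\sum_jy_j-k^\circ\log(n/b),
\]
we have $\sum_{\pi,\sigma}e^{-c(\pi,\sigma)}\le(a+1)2^a(b+1)4^b\le32^a$. By Lemma~\ref{lem:tilt}, w.h.p.\ every rival satisfies
\begin{equation}\label{eq:key}
 \sum_{i,j}\max\{x_i,y_j\}\,\ell(X_{ij})\le c(\pi,\sigma)+4a.
\end{equation}

By Lemma~\ref{lem:chernoff}, the number of $1$s in a given submatrix of $X$ is within $3a\sqrt d$ of its mean except with probability $2e^{-3a}$. There are at most $4^a$ submatrices. So by \eqref{eq:ell} and~\eqref{eq:H}, w.h.p.\ every submatrix of $X$ has information within $o(au)$ of its mean.

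For $0\le r<1$, let $\xi_r$ be the proportion of $i\in A$ with $x_i>r$, and let $\eta_r$ be the proportion of $j\in B$ with $y_j>r$. The cells with $\max\{x_i,y_j\}>r$ form the complement of a submatrix, and so carry information $abh(\xi_r+\eta_r-\xi_r\eta_r)+o(au)$. Integrating over $r$, we obtain from~\eqref{eq:key} that
\[
 \int_0^1F(\xi_r,\eta_r)\,dr+k^\circ\log(n/b)\le o(au),
\]
where
\begin{align*}
 F(\xi,\eta)&=abh(\xi+\eta-\xi\eta)-(\xi a+\eta b)L\\
 &=\xi(1-\eta)\,au+(1-\xi)\eta\,bv+\xi\eta\,g.
\end{align*}
We have $bv\ge au>0$ and $g\ge-o(au)$, so $F\ge-o(au)$ on $[0,1]^2$. For $r<\frac12$ the pair $(\xi_r,\eta_r)$ equals $(\xi,\eta)=(s/a,t/b)$. Consequently each of
\[
 \xi(1-\eta)\,au,\qquad(1-\xi)\eta\,bv,\qquad\xi\eta\,g,\qquad k^\circ\log(n/b)
\]
is $o(au)$. The first two show that $(\xi,\eta)$ is within $o(1)$ of $(0,0)$ or of $(1,1)$. Near $(0,0)$ we get $tv=o(au)$, and this gives~(i) because $v\ge0.4\,ah$ by~\eqref{eq:ah}. Near $(1,1)$ we get~(ii), because $k^\circ\ge|W\cap T|/2$.
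\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
(a) We have $abh\ge au\ge g\ge\frac{\eps}{1+\eps}abh$. Thus $u=\Omega(d\lambda)$, so \eqref{eq:H} holds, and alternative~(ii) of Lemma~\ref{lem:dichotomy} is impossible. A placement with the fewest $1$s is a rival, and so satisfies~(i).

(b) Suppose that $abh\le(1-\eps)(a+b)L$. By~\eqref{eq:standing} we have $\lambda\le2L$, so $\varsigma^2\le\lambda abh=O(aL^2)$, and w.h.p.\ $\ell(X)\le(1-\eps/2)(a+b)L$. At most $2^{a+b}n^{\eps a/4}$ placements differ from the output of a rule in fewer than $\eps a/4$ lines. By Lemma~\ref{lem:likelihood}, the true placement is among them with probability at most $(2en^{-\eps/4})^{a+b}+o(1)=o(1)$.

If instead $bp=O(1)$, then w.h.p.\ $\Omega(a)$ of the given rows and $\Omega(n)$ rows of $M$ vanish on~$B$. Condition on the data and on the true positions of all other given lines. By Lemma~\ref{lem:likelihood}, each of these given rows is then uniformly distributed over $\Omega(n)$ positions. Any rule therefore places only $O(1)$ of them correctly in expectation.
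\end{proof}

Close to the entropy threshold, a more exact count is needed to exclude alternative~(ii).

\begin{lemma}\label{lem:top}
Assume that $\Xi=O(1)$ and \eqref{eq:H} holds, and let $\omega\to\infty$. Then w.h.p.\ either $\ell(X)<\log N+\omega$, or every rival satisfies (i) of Lemma~\ref{lem:dichotomy}.
\end{lemma}
\begin{proof}
We may assume that $g=o(au)$, as otherwise (ii) cannot occur. Then $au\sim bL$, and Lemma~\ref{lem:param}(iii) gives $d\lambda\le3L$, $d\le5L$ and $a=n^{o(1)}$. A rival satisfying (ii) thus has $|W\cap T|=o(b)$, and hence $|W|=o(b)$.

Take $\delta\le0.02$ from Lemma~\ref{lem:sparse} with $\eps=0.1$. Let $E$ be the event that the conclusion of that lemma holds and that $\ell(X)\ge\log N+\omega$. On $E$, whenever $|W|\le\delta b$ we have
\[
 \ell(M[U,W])\le2\delta d|U|+0.1\,\lambda d(|U|+|W|)\le\tfrac12L(|U|+|W|).
\]
Also $\sum w_{ij}\ell(X_{ij})\ge\ell(X)-\ell(M[U,W])$. So by Lemma~\ref{lem:tilt}, for any fixed pair $(\pi,\sigma)$ with $|W|\le\delta b$, the probability that it is a rival and $E$ holds is at most $e^{-\omega}N^{-1}n^{(|U|+|W|)/2}$. The number of pairs with given $U$ and $W$ is at most
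\[
 |U|!\,(n)_{a-|U|}\,|W|!\,(n)_{b-|W|}\le N(2a/n)^{|U|+|W|}.
\]
Summing over $U$ and $W$ gives at most $e^{-\omega}(1+2a/\sqrt n)^{a+b}=o(1)$.
\end{proof}

\section{Exact reconstruction}\label{sec:all}

It remains to deal with rivals that move few lines. The argument depends on whether $ap$, the mean number of $1$s in a column of $X$, is large compared with $\log b$.

\begin{lemma}\label{lem:dense}
Assume \eqref{eq:H} and that $ap/\log b\to\infty$. Then w.h.p.\ no placement has $0<th\le u/4$.
\end{lemma}
\begin{proof}
We use twice the fact that a random vector $\bx$ lies in a given set of at most $n$ vectors with probability at most
\begin{equation}\label{eq:list}
 \bP(\ell(\bx)<\zeta)+ne^{-\zeta}\qquad\text{for any }\zeta.
\end{equation}
For $T\subseteq B$ with $|T|=t$ and $0<th\le u/4$, let $S_T$ be the set of rows in $A$ that agree on $B\setminus T$ with some other row of~$M$. We first show that w.h.p.\ $|S_T|<a/10$ for every such~$T$.

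The information of a row on $B\setminus T$ has mean at least $L+3u/4$ and variance at most $\beta^2d=o(u^2)$. So with $\zeta=L+u/2$, the bound \eqref{eq:list} is at most some $\psi=o(1)$ that does not depend on~$T$. Suppose that $|S_T|\ge a/10$. From each class of rows of $S_T$ that agree on $B\setminus T$, discard one row if the class has at least two. This leaves a set $K$ of at least $a/20$ rows, each agreeing on $B\setminus T$ with a row outside~$K$. For fixed $T$ and $K$, revealing the rows outside $K$ shows that this has probability at most $\psi^{|K|}$. As $4^a\psi^{a/20}\to0$, the claim follows.

Now fix $T$ and reveal the columns in $B\setminus T$. This determines $A'=A\setminus S_T$, and we suppose that $|A'|\ge0.9a$. A placement whose set of moved columns is $T$ fixes every row in $A'$, so columns $j$ and $\sigma(j)$ agree on $A'$ for all $j\in T$. Since $\sigma$ consists of paths and cycles, there is $K\subseteq T$ with $|K|\ge t/3$ and $\sigma(K)\cap K=\varnothing$. Thus each column in $K$ agrees on $A'$ with a column outside~$K$.

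As $\beta p\le h$, a column has information at least $0.8\,ah$ on $A'$ unless its number of $1$s there is more than $0.1\,ap$ below the mean. Also $0.8\,ah-L\ge0.2\,ah\ge0.1\,ap$ by~\eqref{eq:ah}. So with $\zeta=0.8\,ah$, the bound \eqref{eq:list} is at most $2e^{-ap/300}+e^{-ap/10}\le b^{-6}$. Revealing the columns outside $K$ and summing over $T$ and $K$, we obtain a total probability of at most $\sum_{t\ge1}(2b)^tb^{-2t}=o(1)$.
\end{proof}

In the other case we separate light lines from the rest, as in~\cite{BKST}, although our cut-off is different.

\begin{lemma}\label{lem:light}
Assume that $\Xi=O(1)$ and $ap=O(\log b)$. There is $\delta>0$ such that w.h.p.\ either there is a local obstruction, or every rival with $t\le\delta b$ has $X'=X$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:param} we have $d\ge0.45\log a$. Hence $a=O(b)$, both $ap$ and $d$ are $\Theta(\log a)$, and $\lambda\sim\log a$. Let $\rho=L/\lambda$, and note that $\rho\le2d$ because $L<bh\le2d\lambda$. For a small constant $\gamma>0$, call a row of $M$ \defn{light} if it has at most $\rho+\gamma d$ ones in $B$, and call a column light if it has at most $\rho+\gamma d$ ones in~$A$.

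\textbf{Light lines are rare.}
Let $Z\sim\Bin(m,p)$, where $m\in\{a,b\}$. Choose a constant $C_0\ge2$ with $q^m\ge p^{C_0}$, and put $k_0=\max\{0,\lfloor\rho-C_0\rfloor\}$. If $np<3L$ then $\rho<2$, so $k_0=0$ and $\bP(Z\le k_0)\le e^{-mp}$. If $np\ge3L$ then $\bP(Z\le k_0)=O(1/a)$ by Lemma~\ref{lem:param}(i). Indeed, for $k_0=0$ this probability is at most $q^b$. For $k_0>0$, every vector with at most $k_0$ ones has probability at least $p^\rho=1/n$, and so $\bP(Z\le k_0)\le\phi(m)$.

Since $\bP(Z=k+1)\le\frac{2mp}{k+1}\bP(Z=k)$, raising the cut-off from $k_0$ to $\rho+\gamma d$ multiplies the probability by at most
\[
 \sum_{r\le2\gamma d}\frac{(2mp)^r}{r!}\le\Big(\frac{emp}{\gamma d}\Big)^{2\gamma d}\le a^{0.04},
\]
provided that $\gamma$ is small enough. So a line is light with probability $O(a^{-0.96})$ if $np\ge3L$, and with probability at most $n^{0.04}e^{-mp}\le n^{-0.41}$ if $np<3L$.

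Let $H$ be the bipartite graph whose edges are the $1$s of $X$ if $np\ge3L$, and the $1$s of $M$ if $np<3L$. In both cases $H$ has $O(a)$ vertices. We claim that w.h.p.\ the following hold.
\begin{itemize}
\item[(L1)] No subtree of $H$ with at most four vertices contains three light vertices. In particular, every vertex has at most two light neighbours, and a light vertex has at most one.
\item[(L2)] If $np\ge3L$ or $ap\ge0.75L$, then no edge of $H$ joins two light vertices.
\item[(L3)] A row in $A$ has at most $\rho+\gamma d/2$ ones in $B$ in common with any other row of $M$, and similarly for columns.
\end{itemize}
The expected number of subtrees with at most four vertices is $a^{1+o(1)}$. Given such a tree, ignore the cells in which its lines cross. This makes the lightness of its vertices independent of each other and of its edges, and increases the probability of each by a factor of at most~$q^{-4}$. Now (L1) follows from $3\cdot0.41>1$, and (L2) follows from $2\cdot0.96>1$ and $0.41+0.71>1$. Finally, (L3) fails with probability at most
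\[
 2an(ap^2)^{\rho+\gamma d/2}=2a\,p^{\gamma d/2}(ap)^{\rho+\gamma d/2}=\exp\big(-\Omega(d^2)+O(d\log d)\big)=o(1).
\]

\textbf{Only light lines move.}
Take $\delta$ from Lemma~\ref{lem:sparse} with $\eps=\gamma/7$, and consider a rival with $t\le\delta b$. Let $S^*\subseteq S$ and $T^*\subseteq T$ consist of the moved lines that are not light. A row $i\in S^*$ agrees with row $\pi(i)$ on $B\setminus T$. By (L3) it therefore has at least $\gamma d/2$ ones in $T$, and by (L1) at least $\gamma d/3$ ones in~$T^*$. The same holds for columns, so $\|M[S^*,T^*]\|\ge\gamma d(|S^*|+|T^*|)/6$. By Lemma~\ref{lem:sparse}, both $S^*$ and $T^*$ are empty.

Suppose now that $X'\ne X$. As the placement is a rival and $p<\frac12$, there is a cell $(i,j)\in S\times T$ with
\begin{equation}\label{eq:gain}
 M_{ij}=0\qquad\text{and}\qquad M_{\pi(i),j}=M_{i,\sigma(j)}=1.
\end{equation}
We show that, outside an event of probability $o(1)$, this forces a local obstruction.

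\textbf{The case $np\ge3L$.}
If $\pi(i)\in A$, then $\pi(i)\in S$ by injectivity, and the edge $\pi(i)j$ contradicts~(L2). So $\pi(i)\notin A$, and likewise $\sigma(j)\notin B$. By (L2) again, $X$ vanishes on $S\times T$. Thus row $i$ has a $1$ outside $B$, and on $B$ the row $\pi(i)$ is obtained from row $i$ by changing one or more $0$s in light columns to $1$s.

Reveal the rows in~$A$. This determines the number $f$ of light columns in $B$, and w.h.p.\ $f\le a^{0.1}$. Let $\cX$ be the set of restrictions to $B$ of those rows in $A$ that have a $1$ outside $B$, and let $\cX^+$ be the set of vectors obtained from these by such a change. Write $Q$ and $Q^+$ for the probabilities of these two sets. Then $Q^+\le((1+p/q)^f-1)Q=o(Q)$. If a row outside $A$ has its restriction in $\cX$, there is a row obstruction. The probability that some row outside $A$ has its restriction in $\cX^+$, but none has it in $\cX$, is at most $(n-a)Q^+(1-Q)^{n-a-1}=o(1)$.

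\textbf{The case $np<3L$.}
Row $\pi(i)$ has at most $\rho+\gamma d/2$ ones in $B\setminus T$ by~(L3), and at most two in $T$ by~(L1), so it is light. So too is column~$\sigma(j)$. By \eqref{eq:gain} and (L2) we may assume that $ap<0.75L$. Then w.h.p.\ at least three rows vanish on $B$ and at least three columns vanish on~$A$.

Rows $i$ and $\pi(i)$ have no common neighbour $c$, since the path $i,c,\pi(i),j$ would contradict~(L1). All their neighbours in $B$ therefore lie in $T$, and so are light. By (L1), the only possible neighbour of $i$ in $B$ is $\sigma(j)$, and that of $\pi(i)$ is~$j$. In the same way, the only possible neighbour of $j$ in $A$ is $\pi(i)$, and that of $\sigma(j)$ is~$i$.

If $\sigma(j)\notin B$, then row $i$ vanishes on~$B$. Rows that vanish on $B$ are light, so by (L1) one of them has a $0$ in column $\sigma(j)$, and this row forms a row obstruction with~$i$. If $\pi(i)\notin A$, we get a column obstruction in the same way. Otherwise $(i,\sigma(j))$ and $(\pi(i),j)$ are two isolated~$1$s.
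\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Xi\to\infty$, all three parts follow from Lemmas~\ref{lem:det} and~\ref{lem:Xi}. So assume that $\Xi=O(1)$. By Lemma~\ref{lem:param}(ii) we have $\varsigma\le\beta\sqrt{ad}=o(au)$, and hence w.h.p.
\begin{equation}\label{eq:gap}
 \ell(X)-\log N=g+o(au).
\end{equation}

(a) If $g/(au)$ tends to a negative limit, then by \eqref{eq:gap} there is nothing to prove. Otherwise \eqref{eq:H} holds. Suppose that $\ell(X)\ge\log N+\omega$ and that there is no local obstruction. Outside an event of probability $o(1)$, Lemma~\ref{lem:top} shows that every rival has $th=o(u)$ and $t=o(b)$. If $ap/\log b\to\infty$, then Lemma~\ref{lem:dense} gives $t=0$, and so $X'=X$. If $ap=O(\log b)$, then Lemma~\ref{lem:light} gives $X'=X$. By Lemma~\ref{lem:det}, every rival has assembly~$V$.

(c) By Lemma~\ref{lem:param}(iii) we have $g>au/2$, so w.h.p.\ $\ell(X)\ge\log N+au/4$ by~\eqref{eq:gap}. The claim follows from (a) and Lemma~\ref{lem:det}.

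(b) Local obstructions are covered by Lemma~\ref{lem:det}. If $np<3L$, then $a\ge0.15n$, and we have just seen that w.h.p.\ $\ell(X)>\log N$. So let $np\ge3L$. A given line equals another specified parallel line of $V$ with probability at most $q^n\le n^{-3}$. Hence w.h.p.\ only the true placement has assembly $V$, and any method of recovering $V$ also recovers the placement. By Lemma~\ref{lem:likelihood}, the probability that it succeeds while $\ell(X)\le\log N-\omega$ is at most $e^{-\omega}+o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
If $\Gamma\to\pm\infty$, then $\ell(X)-\log N\to\pm\infty$ in probability by Chebyshev's inequality. So (a) and (b) follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:Xi}. In (c) we have $abp\to\infty$ by Lemma~\ref{lem:param}, so $(\ell(X)-\log N)/\varsigma$ converges to a normal variable with mean $c$ and variance~$1$. Apply Theorem~\ref{thm:main} with $\omega=\sqrt\varsigma$.
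\end{proof}

\section{The probability of reconstruction when all rows are known}\label{sec:rows}

\begin{proof}[Proof of Theorem~\ref{thm:rows}]
Here $a=n$, so there are no column obstructions and $\Xi=\kappa n\phi(b)+\mu$. By Theorem~\ref{thm:main}(c), it suffices to find the probability that there is no local obstruction. Put
\[
 \tau'=\tfrac12n^2\sum_{\bx\ne0}P(\bx)^2=\tfrac12z^2\big((1+p^2/q^2)^b-1\big),
\]
where $\bx$ ranges over $\{0,1\}^B$. Then $\tau=\kappa\tau'$ and $z\min\{1,z\}\le n\phi(b)\le z+2\tau'$.

If $\Xi\to\infty$, we may thus assume that one of $\mu$, $\kappa z$ and $\tau$ tends to infinity. The formula then tends to $0$, in agreement with Lemma~\ref{lem:Xi}. So assume that $\Xi=O(1)$. Then $\mu$ and $\kappa z$ are bounded, and $d\to\infty$.

\textbf{The case $z\to\infty$.}
By Lemma~\ref{lem:param}(i) we have $np<3L$ and $z\le n^{0.55}$, so $\tau=O(\kappa z^2bp^2)=o(1)$. The expected number of row obstructions that do not vanish on $B$ is at most $2\tau$, so we may ignore them. As $nq^n=(1-\kappa)z\to\infty$, w.h.p.\ $M$ has a zero row. Hence w.h.p.\ there is a row obstruction exactly when $Y_1\ge1$, where $Y_1$ counts the non-zero rows that vanish on~$B$. Let $Y_2$ count the isolated $1$s. For fixed $r$ and $k$,
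\[
 \bE[(Y_1)_r(Y_2)_k]=(n)_{r+k}(b)_k(\kappa q^b)^rp^kq^{k(n+b)-k(r+k+1)}=(\kappa z)^r\mu^k+o(1).
\]
By Lemma~\ref{lem:poisson}, $\bP(Y_1=0,\,Y_2\le1)=e^{-\kappa z}(1+\mu)e^{-\mu}+o(1)$. This is the stated formula, since $\tau$ and $\kappa ze^{-z}$ tend to~$0$.

\textbf{The case $z=O(1)$.}
Now $\mu\le zde^{-d}\to0$, so w.h.p.\ there is no isolated~$1$. We also have $\tau'=O(1)$. Indeed, if $np\ge3L$ then $2\tau'\le\max\{1,z\}\,n\phi(b)=O(1)$, and otherwise $bp^2\to0$. As $b\to\infty$, the formula for $\tau'$ lets us assume that $p\to0$ or $z\to0$.

Let $Y_0$ count the rows that vanish on $B$, and let $Y_3$ count the pairs of rows that are equal and non-zero on~$B$. In $\bE[(Y_0)_r(Y_3)_k]$, the terms in which the $k$ pairs are disjoint contribute $z^r(\tau')^k+o(1)$. The other terms contribute $o(1)$, because for $m\ge3$ we have
\[
 n^m\sum_{\bx\ne0}P(\bx)^m\le2\tau'(zp/q)^{m-2}=o(1).
\]
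So $Y_0$ and $Y_3$ are asymptotically independent Poisson variables with means $z$ and~$\tau'$.

If $\tau'$ is bounded away from zero, then so is $bp^2$, and hence $p=\Omega(n^{-1/2})$. Then $b\le n/2$, as otherwise $\tau'\le n^2e^{-npq}\to0$, and therefore $\kappa\to1$. Thus in all cases $\tau=\tau'+o(1)$, and w.h.p.\ every pair counted by $Y_3$ is a row obstruction. Finally, $r\ge2$ given rows are all equal outside $B$ with probability between $(1-\kappa)^r$ and $(1-\kappa)^r+p$, independently of the entries in~$B$. Since $p\to0$ or $z\to0$, the probability that there is no row obstruction is
\[
 e^{-\tau}e^{-z}\Big(1+z+\sum_{r\ge2}\frac{((1-\kappa)z)^r}{r!}\Big)+o(1)
 =e^{-\tau}\big(e^{-\kappa z}+\kappa ze^{-z}\big)+o(1).\qedhere
\]
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} decides reconstructibility w.h.p.\ unless there is no local obstruction and $\ell(X)=\log N+O(1)$. This has non-negligible probability only when $\varsigma=O(1)$ and $p=\frac12-O(1/\log n)$. We have not determined the limiting probability in that window.

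Our proofs do not give an efficient algorithm, whereas $O(n^2)$ time suffices when nothing is missing~\cite{ADV,BKST}. Can $M$ be recovered in polynomial time throughout the range in which Theorem~\ref{thm:rows} shows that it is determined? The questions of~\cite{BKST} on random and adversarial errors are also not addressed here, and it would be interesting to know how the local and global obstructions interact when the data are both incomplete and noisy.

\end{document}
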